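\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheoremstyle{br}{\bigskipamount}{\medskipamount}{\itshape}{}{\bfseries}{.}{.5em}
 {\thmname{#1}\thmnumber{ #2}\thmnote{ [#3]}}
\newtheoremstyle{brd}{\bigskipamount}{\medskipamount}{}{}{\bfseries}{.}{.5em}
 {\thmname{#1}\thmnumber{ #2}\thmnote{ [#3]}}
\theoremstyle{br}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{brd}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\LL}{\mathbb L}
\newcommand{\DD}{\mathbb D}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cM}{\overline{\mathcal M}}
\newcommand{\dbar}{\bar\partial}
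\newcommand{\Tlog}{T^{\log}}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fs}{\mathfrak s}
\newcommand{\bt}{\mathbf t}
\newcommand{\Def}{\mathit{Def}}
\newcommand{\Aut}{\mathit{Aut}}
\newcommand{\ev}{\mathit{ev}}
\newcommand{\vdim}{\mathit{vdim}}
\newcommand{\theme}[1]{\medskip\begin{flushleft}\bf #1\end{flushleft}}

\begin{document}

\begin{center}
{\large\bf A short construction of the family Kuranishi structure\\[1ex]
for open stable maps under a symplectic cut}\\[2ex]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
C.-H.~Liu and S.-T.~Yau showed that the moduli space of open stable maps to
the expanded fibers of the degeneration of a symplectic cut has a Kuranishi
structure over the base, with explicit singular charts. We give a short proof
of this theorem, in every genus and for any number of boundary components.
Dividing the normal coordinate of a map by $z^s$ turns a node of contact order
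$s$ into an ordinary node of a map to a smooth target. Splitting Fourier modes
on the middle circle of a neck turns the Cauchy--Riemann equation there into a
system on two fixed discs. The charts then come directly from the implicit
function theorem with a continuous parameter.
\end{abstract}

\noindent{\small MSC number 2020: 53D45; 14N35, 32Q65.}

\section*{0. Introduction and outline.}

A symplectic cut of a manifold $X$ produces a family $W\to B$ with general
fiber $X$ and central fiber $Y_1\cup_DY_2$. Holomorphic curves in the fibers,
with boundary on a Lagrangian submanifold $L$ away from $D$, have limits in
chains $Y_{[k]}$, in which $k$ ruled manifolds are inserted between $Y_1$ and
$Y_2$. The main theorem of Liu and Yau [L-Y: Theorem 5.1.6] puts a Kuranishi
structure over $B$ on the resulting moduli space and describes its charts.
It is restated below as Theorem~\ref{main}.

The proof in [L-Y: Sec.~4 and Sec.~5] works inside Banach orbifolds of maps.
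It chooses obstruction spaces transverse to jet conditions at the nodes over
$D$, pre-glues at four kinds of nodes, and builds approximate right inverses
for an operator whose index jumps when the target is smoothed. Its estimates
are drawn from [F-O], [Liu], [L-R], and others. We replace this by three steps.
\begin{itemize}
\item[(1)] {\it Division by $z^s$.} Near a node $zz'=t$ of contact order $s$,
the two normal coordinates of a map are $z^su$ and $az'^s/u$. Here $a$ is a
constant and $u$ is an ordinary holomorphic map to a smooth manifold. The
contact condition disappears, and the singularity of the chart is confined to
a finite-dimensional parameter space.
\item[(2)] {\it Two fixed discs.} A function on a neck splits uniquely into a
constant and two functions on discs, each holomorphic inside the middle
circle. One formula covers all kinds of nodes. The Banach spaces do not depend
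on $t$, and the only estimate involving $t$ is a change of variables.
\item[(3)] {\it One slice.} A single integral condition rigidifies domain and
target together. Isomorphisms then extend uniquely to nearby maps, which gives
the transition data and the cocycle condition.
\end{itemize}
No gluing theorem for holomorphic maps and no lemma of [L-Y] is used. Neither
is the compactness of the moduli space, nor the assumption of [L-Y: Sec.~5.2]
that $J$ be strongly locally regular. The classical inputs are listed in
Sec.~1.2 and Sec.~1.5.

Each step has predecessors. Step (1) is the analytic form of J.~Li's
description of pre-deformable morphisms [Li]. It corresponds to subtracting a
trivial cylinder in [L-R] and [D-F], and to the use of the logarithmic tangent
bundle in [Pk] and [FT]. The relation $\lambda=at^s$ is basic in [I-P]; see
also [FT-Z]. Gluing by coupled equations on fixed surfaces is used in [H-T]
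and in the filled sections of [H-W-Z], and Cauchy-type analysis on a
degenerating neck in [Sie] and [Sh]. Step (2) combines these two ideas.
Rigidification by integrals is due to Siebert [Sie]. From [Pa] and [MD-W] we
take the treatment of the obstruction vector as an unknown, from [Pa] the
topology of graphs, and from [F-O] the rule for combining obstruction spaces.

The closest later constructions are [Pk], for closed curves in exploded
manifolds; [D-F], for discs and strips relative to a divisor, through weighted
Sobolev spaces; and [H-H], for bordered curves in a fixed smooth target. They
concern different moduli spaces and produce additional structure that we do
not address.

\bigskip
\noindent{\it Convention.}
\begin{itemize}
\item[$\cdot$] Dimensions are real. $\DD_r$ is the closed disc of radius $r$
in $\C$, and $\DD=\DD_1$.
\item[$\cdot$] A map on a nodal curve is smooth, holomorphic, or $W^{1,3}$ if
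it is continuous and has that property on the normalization.
\item[$\cdot$] Maps with varying compact domains {\it converge uniformly} if
their graphs converge in the Hausdorff metric.
\end{itemize}

\theme{Outline.}
{\small
\begin{itemize}
\item[1.] The moduli space and the statement of the theorem.
\item[2.] Isomorphisms, Hausdorffness, and rigidification.
\item[3.] The Cauchy--Riemann equation on a neck.
\item[4.] The Kuranishi neighborhoods.
\item[5.] The Kuranishi structure.
\end{itemize}}

\section{The moduli space and the statement of the theorem.}

\subsection{The targets.}

Let $\pi:W\to B$ be the degeneration of [L-Y: Sec.~1.1.1], where $B\subset\C$
is a disc about $0$. We use the following parts of its definition. The map
$\pi$ is proper and is a submersion off $D$. Its fibers have dimension $2N$
and carry a smoothly varying almost-complex structure $J$. Near $D$, the space
$W$ is the part $|w|,|w'|<\varepsilon$, $ww'\in B$ of $\LL\oplus\LL^*$, for a
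Hermitian line bundle $\LL$ on $D$. There $\pi=ww'$, and $J$ is determined by
an almost-complex structure on $D$ and a unitary connection on $\LL$. Outside
this neighborhood lies $B\times L$, which is totally real of dimension $N$ in
each fiber. For such a $J$:
\begin{equation}\label{hol}
\parbox{.85\textwidth}{a map from a Riemann surface to $\LL$ is holomorphic if
and only if its projection $v$ to $D$ is holomorphic and it is a holomorphic
section of $v^*\LL$. The same holds for $\LL^*$.}
\end{equation}

Let $\Delta=\LL\cup\{\infty\}$ be the ruled manifold over $D$, and put
$B[k]=\{\lambda\in\C^{k+1}:\lambda_0\cdots\lambda_k\in B\}$. The {\it expanded
degeneration} $W[k]\to B[k]$ is the pull-back of $W$, with the part near $D$
replaced by the set of $(\lambda;w_0,\dots,w_{k+1})$ such that the $w_i$ lie
in one fiber of $\Delta$ and
\[
 w_i=\lambda_iw_{i+1}\quad(0\le i\le k),\qquad
 |w_0|<\varepsilon,\quad |1/w_{k+1}|<\varepsilon .
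\]
The equations are read in homogeneous coordinates, and the projection to $W$
is $(w,w')=(w_0,1/w_{k+1})$. The space $W[k]$ is a manifold. Its fibers are
singular along $D_i=\{w_i=0,\,w_{i+1}=\infty\}$, where they look like
$\{ww'=\lambda_i\}\subset\LL\oplus\LL^*$ with $(w,w')=(w_i,1/w_{i+1})$. If
exactly $k'+1$ of the $\lambda_i$ vanish, the fiber is
$Y_{[k']}=Y_1\cup\Delta_1\cup\dots\cup\Delta_{k'}\cup Y_2$.

The torus $G_k=(\C^\times)^k$ acts by $w_i\mapsto\tau_iw_i$ and
$\lambda_i\mapsto\tau_i\tau_{i+1}^{-1}\lambda_i$, where $\tau_0=\tau_{k+1}=1$.
(In [L-Y] the base is cut down to a polydisc and this is a pseudo-action. The
moduli space is the same.) An {\it isomorphism} $\tau$ from a fiber of $W[k]$
to a fiber of $W[k']$ is a homeomorphism over $W$ that is multiplication by a
constant on each ruled component. Thus:
\begin{equation}\label{scale}
\parbox{.85\textwidth}{if $w_i$ and $w_j\circ\tau$ are both different from $0$
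and $\infty$ at some point, then $w_j\circ\tau$ is a nonzero constant multiple
of $w_i$.}
\end{equation}

Let $\Tlog$ be the following complex vector bundle of rank $N$ on $W[k]$. Off
the $D_i$ it is the tangent bundle of the fibers. Near $D_i$ it is
$TD\oplus\C$, identified with the former by the horizontal lift and the vector
field $(w,-w')$.

\subsection{The domains.}

A {\it curve} is a connected nodal bordered Riemann surface of genus $g$, with
$h$ labelled boundary components, $n$ interior marked points, and
$\vec m=(m_1,\dots,m_h)$ boundary marked points [Liu: Sec.~3]. An interior
marked point that has reached the boundary is called a double boundary point
in [L-Y]. As in [Liu], we record it as a constant disc that carries this point
and is attached at a boundary node. So the number $n_2$ of [L-Y] is our number
of boundary nodes.

We use the following facts. They are the theorems of [D-M] and [Kn] (see also
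[R-S]) applied to complex doubles, as in [Liu: Sec.~3 and Sec.~4].
\begin{itemize}
\item[(D1)] Let $\Sigma$ be a curve that is stable after adding $l$ auxiliary
interior points. It has a deformation $\cC\to\Def$ that is universal at each
of its points, with
\[
 \dim\Def=3(2g-2+h)+2(n+l)+|\vec m|,\qquad |\vec m|=m_1+\dots+m_h.
\]
There are coordinates $\sigma=(\zeta,(t_q))$ on $\Def$, with $\zeta$ Euclidean
and one $t_q$ for each node $q$, such that the fiber near $q$ is the
{\it neck}
\[
 N_t=\{zz'=t,\ |z|,|z'|\le1\},\qquad t=t_q .
\]
At an interior node $t\in\C$. At a boundary node $t\ge0$, and $N_t$ denotes
the half $\{\operatorname{Im}z\ge0\ge\operatorname{Im}z'\}$ for type H, or the
half $\{|z|\ge|z'|\}$ for type E. Countably many such deformations contain all
stable curves. Stabilization can be performed in families.
\item[(D2)] Let $\cC$ and $\cC'$ be two such deformations. If
$\sigma_\nu,\sigma'_\nu\to0$, every sequence of isomorphisms
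$\cC_{\sigma_\nu}\to\cC'_{\sigma'_\nu}$ of stable pointed curves has a
subsequence converging uniformly to an isomorphism $\cC_0\to\cC'_0$.
\end{itemize}
The complement of the necks is the {\it trunk}. The necks can be made as small
as we like by rescaling $z$ and $z'$.

\subsection{Stable maps.}

Given $\cC$ and $k$, let $\cP$ be the space of triples $x=(\sigma,\lambda,f)$,
where $f:\cC_\sigma\to W[k]_\lambda$ is continuous and sends the boundary,
including the nodes of type E, to $L$. With uniform convergence, $\cP$ is a
separable metric space. We call it a {\it space of presentations}. An
{\it isomorphism} $x\to x'$, possibly between points of different spaces, is a
pair $\varphi=(\alpha,\tau)$ of isomorphisms of domains and targets with
$\tau f=f'\alpha$. It need not respect the auxiliary points.

Suppose $f$ is holomorphic near the nodes. It is {\it pre-deformable} if each
$f^{-1}(D_i)$ consists of interior nodes $q$ whose two branches lie on the two
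sides of $D_i$ and meet it to the same order $s_q$. These nodes are
{\it distinguished}, and we write $i(q)=i$. The map is {\it stable} if it is
holomorphic and pre-deformable and has finitely many automorphisms.

The {\it Maslov index} of $f$ is that of $(f^*\Tlog,f^*TL)$. On a component of
$Y_{[k]}$, the map from $\Tlog$ to the tangent bundle has a determinant that
vanishes simply along the $D_i$. So this agrees with
[L-Y: Definition 3.1.2]. Let
\[
 \cM=\cM_{(g,h),(n,\vec m)}(W/B,L\,|\,[\beta],\vec\gamma,\mu)
\]
be the set of isomorphism classes of stable maps with Maslov index $\mu$, with
boundary classes $\vec\gamma$, and with the class in $H_2(W,B\times L)$
determined by $[\beta]$. These data are locally constant on $\cP$, and we
suppress them from now on.

We give $\cM$ the quotient topology from the stable maps in all the spaces
$\cP$. This is the usual Gromov topology, which is the $C^\infty$-topology of
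[L-Y]: for holomorphic maps, uniform convergence is equivalent to smooth
convergence away from the nodes with no loss of energy
([I-S], [MD-S: Chap.~4]).

Every point of $\cM$ has a presentation $\rho=(0,\lambda_\rho,f_\rho)$ in
which $\lambda_\rho=0$ or $k=0$, and in which the set of auxiliary points is
invariant under $\Gamma_\rho=\Aut(\rho)$. We fix one, call it a {\it center},
and identify it with the point of $\cM$. By universality, $\Gamma_\rho$ acts
on $\cC\times W[k]$ and on $\cP$.

\subsection{The theorem.}

For the contact orders $\mathbf s=(s_q)$ of a center, put
\[
 \Xi_{\mathbf s}=\{((\mu_q),\lambda):\ \lambda\in\C^{k+1},\
 \mu_q^{s_q}=\lambda_{i(q)}\text{ for each distinguished node }q\}.
\]
This variety is finite and flat over $\C^{k+1}$. Hence it is flat over $\C$
by $\lambda_0\cdots\lambda_k$, with fibers of dimension $2k$. It is stratified
by the vanishing of the $\lambda_i$. The category $\cC_{\rm spsccw}$ of [L-Y]
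consists of stratified piecewise-smooth spaces over $\C$ that are locally
modelled on $\Xi_{\mathbf s}\times\R^{n_1}\times\R_{\ge0}^{n_2}$. In our charts
the {\it pieces} are the manifolds on which the same nodes and the same $D_i$
persist. Our morphisms are continuous, preserve strata, and are smooth on each
piece. As in [L-Y], no differentiability across pieces is asserted.

We recall [L-Y: Definitions 5.1.1, 5.1.2, 5.1.5]. A {\it family Kuranishi
structure} consists of the following data in this category, all over $B$.
\begin{itemize}
\item[$\cdot$] For each $\rho\in\cM$: a space $V_\rho$ with an effective
action of a finite group $\Gamma_\rho$, an equivariant vector bundle $E_\rho$
with a continuous equivariant section $\fs_\rho$, and a map
$\psi_\rho:\fs_\rho^{-1}(0)\to\cM$ that identifies
$\fs_\rho^{-1}(0)/\Gamma_\rho$ with a neighborhood of $\rho$.
\item[$\cdot$] For each $\rho'$ in the image of $\psi_\rho$: an injective
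homomorphism $\Gamma_{\rho'}\to\Gamma_\rho$, and an equivariant embedding into
$V_\rho$ of a neighborhood $V_{\rho'\rho}$ of $\psi_{\rho'}^{-1}(\rho')$ in
$V_{\rho'}$. It is covered by an equivariant embedding of bundles and is
compatible with $\fs$ and $\psi$.
\end{itemize}
The number $\dim V_\rho-\operatorname{rank}E_\rho$ must be constant. For
$\rho''\in\psi_{\rho'}(\fs_{\rho'}^{-1}(0)\cap V_{\rho'\rho})$, the composite
of the transition data from $\rho''$ to $\rho'$ and from $\rho'$ to $\rho$
must agree near $\psi_{\rho''}^{-1}(\rho'')$ with the data from $\rho''$ to
$\rho$, up to one element of $\Gamma_\rho$.

\begin{theorem}[family Kuranishi structure; Liu--Yau]\label{main}
The space $\cM$ is Hausdorff and has a family Kuranishi structure over $B$,
modelled in $\cC_{\rm spsccw}$, with $\Gamma_\rho=\Aut(\rho)$. Every fiber has
virtual dimension
\[
 \vdim=\mu+(N-3)(2-2g-h)+2n+|\vec m| .
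\]
If $\rho$ has target $Y_{[k]}$, contact orders $\mathbf s$, and $n_2$ boundary
nodes, then $V_\rho$ is isomorphic over $B$ to a neighborhood of the origin in
\[
 \Xi_{\mathbf s}\times\R^{n_1}\times\R_{\ge0}^{n_2},\qquad
 n_1=\vdim+\operatorname{rank}E_\rho-2k-n_2 .
\]
In the fiber of $V_\rho$ over $0$, the loci with target $Y_{[k']}$,
$0\le k'\le k$, form a $\Gamma_\rho$-invariant stratification. It is the one
induced from $\Xi_{\mathbf s}$, and the locus with target $Y_{[k']}$ is a
manifold with corners of codimension $2k'$.
\end{theorem}

\subsection{Analytic tools.}

In a coordinate $z=x+iy$ we write $\dbar=\partial_x+i\partial_y$. Let
$\|\cdot\|_A$ denote the $L^3$-norm on $A$.
\begin{itemize}
\item[(A1)] {\it Implicit function theorem.} Let $F(p,X)$ be continuous near
$(p_0,0)$, with $p$ in a metric space and with $X$ and $F$ in Banach spaces.
Suppose that $F(p_0,0)=0$, that $F$ is $C^1$ in $X$, and that $D_XF$ is
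invertible and norm-continuous at the one point $(p_0,0)$. Then $F(p,X)=0$ has
a unique small solution for $p$ near $p_0$, and it is continuous in $p$. This
is the contraction principle for $X\mapsto X-D_XF(p_0,0)^{-1}F(p,X)$.
\item[(A2)] {\it Calder\'on--Zygmund inequality} [MD-S: Appendix B]. For
compactly supported $\xi\in W^{1,3}$ one has $\|d\xi\|\le C\|\dbar\xi\|$. With
a cutoff, Poincar\'e's inequality, and scaling, this gives
\[
 \|d\xi\|_{\DD_\delta}\le C_0\big(\|\dbar\xi\|_{\DD_\delta}
 +\|d\xi\|_{\DD_\delta-\DD_{\delta/2}}\big)
\]
for all $\xi\in W^{1,3}$, with $C_0$ independent of $\delta$. By reflection it
holds on half-discs if $\xi$ is real on the real axis.
\item[(A3)] {\it Regularity on a smooth surface} [MD-S: Appendix B]. Consider
Cauchy--Riemann equations with smooth coefficients, smooth inhomogeneous
terms, and totally real boundary conditions. Their $W^{1,3}$-solutions are
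smooth, jointly with any parameters on which they depend smoothly in
$W^{1,3}$. If the equations converge smoothly and the solutions converge
uniformly, then the solutions converge in $C^\infty_{\rm loc}$. (The local
$W^{1,3}$-bound needed for this follows from (A2). In a chart where $J$ is
close to $i$, it gives $\|d(\chi f)\|\le\frac12\|d(\chi f)\|+C$ for a cutoff
$\chi$.)
\item[(A4)] {\it Riemann--Roch} [MD-S: Appendix C and Sec.~2.3]. Let $S$ be a
smooth compact surface with a complex bundle of rank $N$ and a totally real
boundary condition. A real Cauchy--Riemann operator $W^{1,3}\to L^3$ on it is
Fredholm. Its index is the Maslov index plus $N$ times the Euler
characteristic of $S$. Elements of its kernel satisfy unique continuation.
\end{itemize}

\section{Isomorphisms, Hausdorffness, and rigidification.}

\begin{lemma}[change of presentation]\label{change}
Let $\varphi_0:x_0\to x_0'$ be an isomorphism, with $x_0\in\cP$ and
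$x_0'\in\cP'$. Let $\cP'$ have $l'$ auxiliary points and target $W[k']$. For
$x$ near $x_0$ and $\theta$ near $0\in\R^{2l'+2k'}$ there are isomorphisms
$\varphi_{x,\theta}:x\to\theta\cdot x\in\cP'$, with
$\varphi_{x_0,0}=\varphi_0$. They depend only on $(\sigma,\lambda,\theta)$,
and do so smoothly. Every isomorphism near $\varphi_0$ from $x$ to a point of
$\cP'$ equals $\varphi_{x,\theta}$ for a unique small $\theta$.
\end{lemma}

\begin{proof}
By universality, the domain part $\alpha$ is determined by the positions in
$\cC_\sigma$ of the $l'$ auxiliary points of $\cC'$. These can be prescribed
freely near their initial values.

For the target part, let $I$ be the set of indices at which the parameter
$\lambda$ of $x_0$ vanishes, or $\{0\}$ if there are none. Put $k_0=|I|-1$.
Over $\{\lambda_i=1\text{ for }i\notin I\}$, the space $W[k]$ is $W[k_0]$.
Some subtorus $G\subset G_k$ acts simply transitively on the nonzero values of
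$(\lambda_i)_{i\notin I}$. So $W[k]=G\times W[k_0]$ near the target of $x_0$.
Likewise $W[k']=G'\times W[k_0]$ near the target of $x_0'$, with $G'$ of rank
$k'-k_0$. By \eqref{scale}, $\varphi_0$ and the isomorphisms near it multiply
each coordinate $w_i$ of $W[k_0]$ by a constant. So they are given by elements
of $G'\times G_{k_0}$, which has dimension $2k'$.
\end{proof}

\begin{lemma}[convergence of isomorphisms]\label{proper}
Let $x_\nu\to\rho$ and $x'_\nu\to\rho'$ be holomorphic maps converging to
centers. Every sequence of isomorphisms $(\alpha_\nu,\tau_\nu):x_\nu\to x'_\nu$
has a subsequence converging to an isomorphism $\rho\to\rho'$.
\end{lemma}

\begin{proof}
Write $f,f'$ for the limit maps and $\bar f,\bar f'$ for their projections to
$W$. By Sard's theorem, there is a disjoint union $H\subset W$ of finitely
many closed discs of codimension $2$ with these properties. It is transverse
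to $\bar f$ and $\bar f'$, and meets each of their nonconstant components at
least three times. It misses the images of nodes, marked points, and
boundaries, and $\partial H$ misses both images. By (A3), the preimages of $H$
in the domains of $x_\nu,x'_\nu$ converge bijectively to those in the limits.
They are matched by $\alpha_\nu$. Mark these points, forget the auxiliary
points, and stabilize. By (D2), a subsequence of $\alpha_\nu$ converges to an
isomorphism $\alpha$ of the stabilized limit curves.

A component that is contracted here has $\bar f$ constant and $f$ nonconstant.
So it covers a fiber of some $\Delta_i$ and has nodes over $0$ and $\infty$.
It is therefore a sphere with no other special point, that is, a
{\it trivial cylinder}.

By stability, each $\Delta_i$ receives a component that is not a trivial
cylinder. Choose a non-special point $p_i$ on it, and points
$p_{i,\nu}\to p_i$. Then
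\[
 f_\nu(p_{i,\nu})\to f(p_i),\qquad
 \tau_\nu f_\nu(p_{i,\nu})\to f'(\alpha p_i).
\]
The last point is a smooth point of the target and lies over $D$. So it is
interior to some $\Delta_{j(i)}$. By \eqref{scale},
$w_{j(i)}\circ\tau_\nu=\tau_{i,\nu}w_i$, and the constants $\tau_{i,\nu}$
converge in $\C^\times$. If $i<i'$, then $w_i(f(p_{i'}))=0$. Hence
$w_{j(i)}(f'(\alpha p_{i'}))=0$, which means $j(i)<j(i')$. By symmetry $k=k'$
and $j(i)=i$. Thus $\tau_\nu\in G_k$, and $\tau_\nu$ converges to some
$\tau\in G_k$.

Now repeat the first paragraph for $\tau_\nu f_\nu\to\tau f$ and
$f'_\nu\to f'$, with $H$ chosen in $W[k]$. This time no component is
contracted, so a subsequence of $\alpha_\nu$ converges on the whole curve.
\end{proof}

\begin{corollary}[Hausdorffness]\label{haus}
The map to $\cM$ from the stable maps in any $\cP$ is open. The space $\cM$ is
second countable and Hausdorff.
\end{corollary}

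\begin{proof}
Openness follows from Lemma~\ref{change}. Countably many spaces $\cP$ cover
$\cM$, so it is second countable. By openness, a sequence converging to $\rho$
in $\cM$ lifts to one converging to the center $\rho$. Lemma~\ref{proper} then
shows that limits are unique.
\end{proof}

\theme{A slice through each center.}

Fix a smooth fiberwise area form $dA$ on $\cC$ away from the nodes. Call a
function $\kappa$ on $\cP$ {\it integral} if
\[
 \kappa(x)=\int_{\cC_\sigma}\hat\kappa(z,f(z))\,dA ,
\]
where $\hat\kappa$ is smooth on $\cC\times W[k]$ and vanishes near the nodes.
Changing variables gives
\[
 \kappa(\theta\cdot x)=\int_{\cC_\sigma}\hat\kappa(\alpha z,\tau f(z))\,\alpha^*dA,
 \qquad(\alpha,\tau)=\varphi_{x,\theta}.
\]
The map $f$ is not reparameterized in this formula. So, for small necks,
$\kappa(\theta\cdot x)$ is a smooth function of $\theta$, of $\sigma$, and of
the restriction of $f$ in the Banach manifold $C^0(\text{trunk},W[k])$.

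\begin{proposition}[slice]\label{slice}
Let $\rho$ be a center. There is a $\Gamma_\rho$-equivariant integral function
$\kappa_\rho$, with values in a representation of dimension $2l+2k$ and with
$\kappa_\rho(\rho)=0$, and an invariant open neighborhood $\cS_\rho$ of $\rho$
in $\kappa_\rho^{-1}(0)$, such that:
\begin{itemize}
\item[\rm(1)] The derivative of $\theta\mapsto\kappa_\rho(\theta\cdot\rho)$ at
$0$ is invertible.
\item[\rm(2)] Every isomorphism $\varphi$ from a point $x_0$ of any space of
presentations to a point of $\cS_\rho$ extends to a unique germ of a
continuous family of isomorphisms $\varphi(x)$, from $x$ near $x_0$ to points
of $\cS_\rho$. Its parameter $\theta$ is a smooth function of $\sigma$ and of
$f\in C^0({\rm trunk})$.
\item[\rm(3)] Every isomorphism between holomorphic elements of $\cS_\rho$ is
given by a unique element of $\Gamma_\rho$.
\end{itemize}
\end{proposition}

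We call $\varphi(x)$ the {\it continuation} of $\varphi$. By uniqueness,
continuation is compatible with composition.

\begin{proof}
Apply Lemma~\ref{change} to the identity of $\rho$. Suppose that
$v\in\R^{2l+2k}$ is killed by the derivative of $\kappa(\theta\cdot\rho)$ for
every real integral function $\kappa$. Smooth functions of $\sigma$ are
integral, so $v$ does not move $\sigma$ to first order. Hence $v$ gives an
infinitesimal automorphism $\dot\alpha$ of the domain and an element
$\dot\tau$ of the Lie algebra of $G_k$. The derivative of $\kappa$ along $v$
is
\[
 \int d_2\hat\kappa(z,f_\rho(z))\,
 \big(\dot\tau(f_\rho)-df_\rho(\dot\alpha)\big)\,dA .
\]
Since $\hat\kappa$ is arbitrary, $\dot\tau(f_\rho)=df_\rho(\dot\alpha)$. So
$(\dot\alpha,\dot\tau)$ generates a one-parameter subgroup of the finite group
$\Gamma_\rho$, and $v=0$.

Therefore some integral function $\kappa$ with values in $\R^{2l+2k}$ has
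$\theta$-derivative equal to the identity. Subtract a constant so that
$\kappa(\rho)=0$. Conjugation by $\Gamma_\rho$ acts on the parameters $\theta$
and fixes $0$; linearize this action. The average $\kappa_\rho$ of the
functions $\gamma^{-1}\kappa(\gamma x)$ is equivariant and has the same value
and derivative. This proves (1). The derivative remains invertible at points
near $\rho$, so (2) follows from Lemma~\ref{change} and the implicit function
theorem.

If (3) failed in every neighborhood, there would be isomorphisms
$\varphi_\nu:x_\nu\to x'_\nu$ not given by $\Gamma_\rho$, with
$x_\nu,x'_\nu\to\rho$ holomorphic in $\cS_\rho$. By Lemma~\ref{proper}, a
subsequence converges to some $\gamma\in\Gamma_\rho$. Uniqueness in the
implicit function theorem then gives $\varphi_\nu=\gamma$ for large $\nu$,
a contradiction. Distinct elements of $\Gamma_\rho$ remain distinct
isomorphisms near $\rho$ by continuity.
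\end{proof}

By (3), the holomorphic pre-deformable elements of $\cS_\rho$ are stable. By
(2), (3), and Corollary~\ref{haus}:
\begin{equation}\label{foot}
 \{\text{stable maps in }\cS_\rho\}/\Gamma_\rho\longrightarrow\cM
 \quad\text{is an open embedding.}
\end{equation}

\section{The Cauchy--Riemann equation on a neck.}

Fix a center $\rho$ and a node $q$. We take the neck so small that everything
below is defined for $|z|,|z'|\le2$.

\subsection{Division by $z^s$.}

Let $q$ be distinguished, with $i=i(q)$ and $s=s_q$. Use the coordinates
$(w,w')$ at $D_i$. Let $\LL^\times$ be $\LL$ without its zero section.

\begin{lemma}[a distinguished node is an ordinary node]\label{divide}
Let $x\in\cP$ be close to $\rho$, and holomorphic and pre-deformable on $N_t$.
There are a unique $a\in\C^\times$ and a unique holomorphic map
$u:N_t\to\LL^\times$ such that $f=(w,w')$ satisfies
\begin{equation}\label{twist}
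 w=z^su,\qquad w'=az'^s/u,\qquad\lambda_i=at^s .
\end{equation}
Conversely, \eqref{twist} defines a holomorphic pre-deformable map for any
such $a$ and $u$.
\end{lemma}

\begin{proof}
Trivialize $\LL$ over a ball around $f_\rho(q)$. Since $x$ is close to $\rho$,
both $w$ on $|z|=1$ and $w'$ on $|z'|=1$ have winding number $s$.

If $\lambda_i\ne0$, then $w$ has no zero. The circle $|z|=1$ cannot then bound
a disc in $N_t$, so $t\ne0$. Put $u=w/z^s$ and $a=\lambda_i/t^s$.

If $\lambda_i=0$, the two ends of $N_t$ go to different sides of $D_i$. So $f$
meets $D_i$, which forces $t=0$. On the $z$-branch, $w$ vanishes only at the
node, and hence to order $s$. Likewise for $w'$ on the $z'$-branch. By
\eqref{hol}, $w/z^s$ and $w'/z'^s$ extend holomorphically and without zeros.
Let $a$ be the product of their values at the node. Then $u=w/z^s$ on the
first branch and $u=az'^s/w'$ on the second agree at the node.

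In both cases $u$ is holomorphic by \eqref{hol}, which also gives the
converse.
\end{proof}

Rescale $z'$ so that $a=1$ at $\rho$. Parameterize $\LL^\times$ by
$(v,\phi)\mapsto e^{\phi}\,\mathbf e(v)$, where $v$ is a coordinate on $D$,
$\phi\in\C$, and $\mathbf e$ is a local frame. We arrange that
$\mathbf e(0)=u_\rho(q)$, that $\nabla\mathbf e(0)=0$, and that the structure
of $D$ is standard at $v=0$. In these coordinates $J$ is independent of $\phi$
and is standard where $v=0$. The map $u$ has winding number $0$, so it lifts
to the coordinates $(v,\phi)\in\C^N$.

At any other node, choose coordinates in $\C^N$ on the fibers of $W[k]$,
smooth in $\lambda$ and centered at $f_\rho(q)$, with $J$ standard at that
point. At a boundary node, arrange also that $L=\R^N$. Put $u=f$.

In every case, the problem on the neck is now
\begin{equation}\label{CR}
 \dbar u+K(\lambda,u)\,\partial_yu=0,\qquad u:N_t\to\C^N,
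\end{equation}
with real boundary values at a boundary node. Here $K=J-i$ is smooth,
$K(\lambda_\rho,0)=0$, and $u_\rho(q)=0$. The equation has the same form in
the coordinate $z'$.

\subsection{Two fixed discs.}

Let $\mathbf T$ be the Banach space of triples $(c,\xi,\xi')$, where
$c\in\C^N$ and $\xi,\xi'\in W^{1,3}(\DD,\C^N)$ vanish at $0$. At a boundary
node we require $c\in\R^N$, and in addition:
\begin{itemize}
\item[$\cdot$] for type H, $\xi$ and $\xi'$ are defined on the upper and lower
half-disc and are real on the real axis; ``disc'' then means half-disc;
\item[$\cdot$] for type E, $\xi'(z')=\overline{\xi(\bar z')}$; all equations
are then imposed on the $z$-disc only.
\end{itemize}
Fix a radial cutoff $\chi$ that equals $1$ on $\DD_{1/2}$ and $0$ near
$|z|=1$. Put $r=|t|^{1/2}<1/2$. A triple {\it glues} to the function
\begin{equation}\label{glue}
 u=c+\chi(z')\,\xi(z)+\chi(z)\,\xi'(z')\qquad\text{on }N_t .
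\end{equation}
It has real boundary values at a boundary node. Near $|z|=1$ it equals
$c+\xi$, whatever $t$ is. On the half $|z|\ge r$ of the neck,
\[
 u=c+\xi+R_t\xi',\qquad R_t\xi'(z)=\chi(z)\,\xi'(t/z).
\]
We extend both $R_t\xi'$ and its derivative by zero to $\DD_r$. For
$r\le\delta\le1$,
\begin{equation}\label{R}
 \sup|R_t\xi'|\le Cr^{1/3}\|d\xi'\|_{\DD_r},\qquad
 \|dR_t\xi'\|_{\DD-\DD_\delta}\le C(r/\delta)^{1/3}\|d\xi'\|_{\DD_r}.
\end{equation}
The first inequality is Morrey's. The second follows from the first and the
substitution $z'=t/z$:
\[
 \int_{|z|\ge\delta}|d\xi'(t/z)|^3\,|t/z^2|^3
 =\int_{|z'|\le r^2/\delta}|d\xi'|^3\,|t/z^2|
 \le(r/\delta)^2\,\|d\xi'\|^3_{\DD_r}.
\]

Let $1_t$ be the indicator function of $\{|z|\ge r\}$. Define
\begin{equation}\label{F}
 F_{t,\lambda}(c,\xi,\xi')=\dbar\xi+(\dbar\chi)\,\xi'(t/z)
 +1_t\,K(\lambda,u)\,\partial_yu\ \in L^3(\DD),
\end{equation}
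together with the symmetric expression on the $z'$-disc. For $t=0$ this is the
left side of \eqref{CR} on the nodal neck.

\begin{lemma}[splitting]\label{split}
Every smooth $u:N_t\to\C^N$, with real boundary values at a boundary node, is
glued from a unique triple for which $\xi$ and $\xi'$ are holomorphic on
$\DD_r$. Gluing is a bijection from the zeros of $F_{t,\lambda}$ to the
solutions of \eqref{CR}.
\end{lemma}

\begin{proof}
We may assume $t\neq0$. On the circle $|z|=r$, formula \eqref{glue} reads
$u=c+\xi(z)+\xi'(t/z)$. So $c$, $\xi|_{\DD_r}$, and $\xi'|_{\DD_r}$ must be
given by the zero, positive, and negative Fourier modes of $u$. For type H we
first extend $u$ to the whole circle by $u(\bar z)=\overline{u(z)}$. In both
boundary cases, the symmetry of the coefficients gives the reality conditions
of $\mathbf T$. Since $u$ is Lipschitz on the circle, the two holomorphic
functions have boundary values in $H^1$, and so they lie in
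$H^{3/2}\subset W^{1,3}$. On $|z|\ge r$ we must put $\xi=u-c-R_t\xi'$. This is
in $W^{1,3}$ and matches on the circle. The same applies to $\xi'$.

On $\DD_r$, the expression \eqref{F} is $\dbar\xi$. If $\xi$ and $\xi'$ are
holomorphic there, then on $|z|\ge r$ it is the left side of \eqref{CR}.
Together with (A3), this gives the second assertion.
\end{proof}

Let $T_\rho=(0,\xi_\rho,\xi'_\rho)$ be the triple of $u_\rho$. The function
$K_\rho=K(\lambda_\rho,u_\rho)$ is continuous on each disc and vanishes
at $0$.

\begin{lemma}[continuity in $t$]\label{cont}
Near $(t,\lambda,T)=(0,\lambda_\rho,T_\rho)$, the map $F_{t,\lambda}(T)$ is
jointly continuous and is $C^1$ in $T$. Its derivative in $T$ is
norm-continuous at $(0,\lambda_\rho,T_\rho)$.
\end{lemma}

\begin{proof}
By \eqref{R} with $\delta=r$, the operators $dR_t:W^{1,3}\to L^3$ are
uniformly bounded. For $\xi'\in C^1$, the function $dR_t\xi'$ is continuous in
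$t$, including $t=0$, by dominated convergence. By density, $dR_t\xi'\in L^3$
is jointly continuous in $(t,\xi')$. The coefficient $1_tK(\lambda,u)$ is
bounded and converges almost everywhere when $(t,\lambda,T)$ converges. So $F$
is continuous. It is $C^1$ in $T$ because $W^{1,3}\subset C^0$, with
derivative
\[
 \dbar\dot\xi+(\dbar\chi)\,\dot\xi'(t/z)
 +1_tK\,\partial_y(\dot\xi+R_t\dot\xi')
 +1_t\,\partial_uK(\dot c+\dot\xi+R_t\dot\xi')\,\partial_yu .
\]
Let $(t,\lambda,T)\to(0,\lambda_\rho,T_\rho)$. The second and fourth terms
converge in operator norm, by the first inequality of \eqref{R} and the
$L^3$-convergence of $1_t\partial_yu$. Since $K_\rho(0)=0$, we have
$1_tK\to K_\rho$ uniformly. It remains to see that $K_\rho\,\partial_yR_t\to0$
in norm. By \eqref{R}, its norm is at most
$C\sup_{\DD_\delta}|K_\rho|+C(r/\delta)^{1/3}$. Let $r\to0$ and then
$\delta\to0$.
\end{proof}

\begin{lemma}[convergence of triples]\label{conv}
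Let $u_\nu$ solve \eqref{CR}, with $(t_\nu,\lambda_\nu)\to(0,\lambda_\rho)$.
Suppose that $K(\lambda_\nu,u_\nu)\to K_\rho$ uniformly, and that
$du_\nu\to du_\rho$ uniformly on compact sets away from the node. Then the
triples of Lemma~\ref{split} satisfy $\xi_\nu\to\xi_\rho$ and
$\xi'_\nu\to\xi'_\rho$ in $W^{1,3}$.
\end{lemma}

\begin{proof}
Given $\epsilon>0$, choose $\delta\le1/2$ with $|K_\rho|<\epsilon$ on both
discs $\DD_\delta$. Put
\[
 M_\nu=\|d(\xi_\nu-\xi_\rho)\|_{\DD_\delta}+\|d(\xi'_\nu-\xi'_\rho)\|_{\DD_\delta}.
\]
Then $\|d\xi'_\nu\|_{\DD_{r_\nu}}\le M_\nu+o(1)$. Write
$K_\nu=1_{t_\nu}K(\lambda_\nu,u_\nu)$. Subtracting the equations $F=0$ on
$\DD_\delta$ gives
\[
 \dbar(\xi_\nu-\xi_\rho)=-K_\nu\,\partial_y(\xi_\nu-\xi_\rho)
 -K_\nu\,\partial_yR_{t_\nu}\xi'_\nu-(K_\nu-K_\rho)\,\partial_y\xi_\rho .
\]
By \eqref{R}, the norm of the right side is at most $C\epsilon M_\nu+o(1)$,
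with $C$ independent of $\delta$. On $\DD-\DD_{\delta/2}$ we have
$d(\xi_\nu-\xi_\rho)=d(u_\nu-u_\rho)-dR_{t_\nu}\xi'_\nu$, whose norm is
$o(1)(1+M_\nu)$. The same holds on the other disc. So (A2) gives
\[
 M_\nu\le2C_0C\epsilon\,M_\nu+o(1)(1+M_\nu).
\]
For small $\epsilon$ this forces $M_\nu\to0$. The derivatives then converge on
all of $\DD$, and the functions vanish at $0$.
\end{proof}

\section{The Kuranishi neighborhoods.}

\theme{The linearized operator.}

Let $x$ be a stable map with domain $\Sigma$. Linearize $\dbar_J$ at $x$ with
domain and target fixed. At a distinguished node, use $u$ as the unknown and
keep $a$ fixed. By \eqref{twist}, $u^*T\LL^\times=f^*\Tlog$ there. We obtain a
real Cauchy--Riemann operator
\[
 D_x:W^{1,3}(\Sigma,\partial\Sigma;f^*\Tlog,f^*TL)\longrightarrow
 L^3(\Sigma;\Lambda^{0,1}\otimes f^*\Tlog).
\]
Off the nodes it is the usual linearization, so it does not depend on the
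presentation. We apply (A4) on the normalization. An interior node imposes
$2N$ conditions, and smoothing it lowers the Euler characteristic by $2$. For
a boundary node of either type, these numbers are $N$ and $1$. Hence, for
every target,
\begin{equation}\label{index}
 \operatorname{ind}D_x=\mu+N(2-2g-h).
\end{equation}

\begin{definition}[perturbation]
An {\it obstruction datum} at a center $\rho$ is a finite-dimensional
representation $E$ of $\Gamma_\rho$ with an equivariant linear map $\eta$ from
$E$ to the smooth sections of $\Lambda^{0,1}_{\cC/\Def}\otimes\Tlog$ on
$\cC\times W[k]$ that vanish near the nodes.

Let $(E_j,\eta_j)$ be finitely many obstruction data at centers $\rho_j$, and
let $\omega_j$ be isomorphisms from a center $\rho$ to points of
$\cS_{\rho_j}$. They define a {\it perturbation} for $x$ near $\rho$:
\[
 \fp(x)e=\sum\nolimits_j\omega_j(x)^*\eta_j(e_j),\qquad
 e\in E=\bigoplus\nolimits_jE_j .
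\]
Here $\eta_j(e_j)$ is pulled back by the continuation $\omega_j(x)$ and
restricted to the graph of $f$. We call $\fp$ {\it regular} at a stable map
$x$ if $\fp(x)E$ spans the cokernel of $D_x$. Put
\[
 V(\fp)=\{(x,e)\in\cS_\rho\times E:\ f\text{ is smooth and pre-deformable},\
 \dbar_Jf=\fp(x)e\}.
\]
\end{definition}

A family in $V(\fp)$, parameterized by a manifold, is {\it smooth} if the same
nodes and the same $D_i$ persist throughout, if $\sigma,\lambda,e$ are smooth,
and if $f$ is smooth on the family of normalizations. By
Proposition~\ref{slice}(2), continuations preserve smooth families.

\begin{proposition}[chart]\label{chart}
Suppose that $\fp$ is regular at $\rho$.
\begin{itemize}
\item[\rm(1)] A neighborhood of $(\rho,0)$ in $V(\fp)$ is homeomorphic over
$B[k]$ to an open subset of
$\Xi_{\mathbf s}\times\R^{n_1}\times\R^{n_2}_{\ge0}$, where
$n_1=\vdim+\dim E-2k-n_2$. If $\lambda_\rho=0$, then $(\rho,0)$ goes to the
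origin.
\item[\rm(2)] The coordinates of this chart are smooth along smooth families,
and each piece of the chart is a smooth family.
\item[\rm(3)] If $E=E'\oplus E''$ and $\fp|_{E'}$ is regular at $\rho$, then
the component $e''$ can be taken among the coordinates of $\R^{n_1}$.
\item[\rm(4)] $\fp$ is regular at all stable maps in $\cS_\rho$ near $\rho$.
\end{itemize}
\end{proposition}

\begin{proof}
{\it Step 1: the equations.} Choose the necks so small that, for $x$ near
$\rho$, the form $\fp(x)e$ vanishes where $|z|,|z'|\le2$, and $\fp$ and
$\kappa_\rho$ depend on $f$ only through its restriction to the trunk.

At each distinguished node, introduce a variable $b_q\in\C$ near $1$, and use
$b_qz'$ in place of $z'$ to define the neck. The neck parameter becomes
$\mu_q=b_qt_q$. If $b_q^{s_q}=a$, then in the new coordinates \eqref{twist}
reads
\begin{equation}\label{twist1}
 w=z^{s_q}u,\qquad w'=z'^{s_q}/u,\qquad\lambda_{i(q)}=\mu_q^{s_q}.
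\end{equation}
Let $n_0$ be the number of interior nodes that are not distinguished. Our
{\it parameter} is
\[
 \bt=\big((\mu_q),\lambda;\ (t_q)_{q\text{ not distinguished}}\big)\in
 \Xi_{\mathbf s}\times\C^{n_0}\times\R^{n_2}_{\ge0}.
\]
The trunks form a smooth family of compact surfaces over $(\sigma,b)$, where
$\sigma$ is recovered from $(\bt,\zeta,b)$ by $t_q=\mu_q/b_q$. Trivialize this
family smoothly, preserving the coordinates $z,z'$ near the ends of the necks.

Our {\it unknown} $X$ consists of $(\zeta,b,e)$, a $W^{1,3}$-map $f$ from the
trunk to $W[k]_\lambda$ with boundary condition $L$, and a triple in
$\mathbf T$ for each node. We require that $f$ correspond to $c+\xi$ on
$|z|=1$ and to $c+\xi'$ on $|z'|=1$. At a distinguished node the
correspondence is given by the first and the second formula of \eqref{twist1}
respectively, together with $ww'=\lambda_{i(q)}$. These conditions involve
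$\bt$ only through $\lambda$. They say that $f$ and the triples form a
$W^{1,3}$-section, over the fixed nodal curve, of a fibration with smooth
fibers that depends smoothly on $\lambda$. By a fiberwise exponential map, the
$X$ near the center thus range over an open set in one Banach space, and the
triples are smooth functions of $(\lambda,X)$.

Let $\mathbf F(\bt,X)$ consist of $\dbar_Jf-\fp(x)e$ on the trunk and of
\eqref{F} at each node. After the usual trivialization of the bundle of
$(0,1)$-forms on the trunk, it takes values in a fixed $L^3$-space. Its trunk
component and $\kappa_\rho$ are smooth in all variables, by
Proposition~\ref{slice}(2). By Lemma~\ref{cont}, the map
$(\mathbf F,\kappa_\rho)$ has the continuity properties required in (A1). By
Lemmas~\ref{divide} and~\ref{split} and (A3), its zeros glue to points of
$V(\fp)$.

\medskip
{\it Step 2: solving.} At the center, the derivative of $\mathbf F$ in the
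section and in $e$ is $D_\rho-\fp(\rho)$, which is onto. The maps
$\theta\cdot\rho$ give a smooth family of zeros of $\mathbf F$ with the same
$\bt$. (At a distinguished node, a reparameterization $z\mapsto z\,h(z)$ and a
scaling $\tau_i$ replace $u$ by $\tau_ih^su(zh)$, which is smooth in
$\theta$.) By Proposition~\ref{slice}(1), the derivative of
$(\mathbf F,\kappa_\rho)$ in $X$ is therefore onto. By (D1) and \eqref{index},
its kernel has dimension
\[
 (\dim\Def-2n_0-n_2)+\dim E+\operatorname{ind}D_\rho-(2l+2k)=n_1-2n_0 .
\]
By unique continuation, an element of the kernel vanishes if its components
in $(\zeta,b,e)$ and on the trunk vanish. So we can choose a map $\ev$ to
$\R^{n_1-2n_0}$, vanishing at the center, whose derivative is bijective on the
kernel, and whose components are coordinates of $\zeta,b,e$ or of values of
$f$ at points of the trunk. In the situation of (3), $e''$ is onto on the
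kernel, so we can include it in $\ev$.

Apply (A1) to $(\mathbf F,\kappa_\rho,\ev-v)$ with parameter $(\bt,v)$, and
glue. This gives a continuous map
\[
 \Psi:Q\longrightarrow V(\fp),
\]
where $Q$ is a compact neighborhood of the central parameter in
$\Xi_{\mathbf s}\times\C^{n_0}\times\R^{n_2}_{\ge0}\times\R^{n_1-2n_0}$. From
a point of its image we recover $b_q$ as the root $a^{1/s_q}$ near $1$, and
hence $(\bt,\ev)$. So $\Psi$ is injective, and it is a homeomorphism onto its
image.

\medskip
{\it Step 3: the image is a neighborhood.} Let $(x_\nu,e_\nu)\to(\rho,0)$ in
$V(\fp)$. By (A3), the maps converge smoothly away from the nodes. At a node
that is not distinguished, Lemma~\ref{conv} applies. Evaluation at $z=1$ shows
that also $c_\nu\to0$.

At a distinguished node, let $u_\nu=(v_\nu,\phi_\nu)$ and $a_\nu$ be given by
Lemma~\ref{divide}. Choose the lift $\phi_\nu$ that converges at $z=1$. The
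maps $v_\nu$ converge uniformly, and $K$ depends only on $v$. The derivatives
$du_\nu$ converge away from the node, since the constant $a_\nu$ does not
affect $d\phi_\nu$. So Lemma~\ref{conv} applies here too, and $u_\nu\to u_\rho$
uniformly. Evaluating \eqref{twist} at $z'=1$ gives $a_\nu\to1$. Put
$b_\nu=a_\nu^{1/s}$ and apply Lemma~\ref{conv} again, in the coordinates
$(z,b_\nu z')$.

Thus $(x_\nu,e_\nu)$ is glued from a zero $(\bt_\nu,X_\nu)$ that converges to
the center in norm. By uniqueness in (A1), it lies in $\Psi(Q)$ for large
$\nu$. This proves (1) and (3).

\medskip
{\it Step 4: nearby points.} At a nearby zero, compare the linearization of
$\mathbf F$ with that of the equation on the glued curve, both with $\bt$
fixed. Extend an $L^3$-form on the glued curve by zero to the discs $\DD_r$.
Any preimage under the first linearization is holomorphic on these discs, so
it glues to a preimage under the second. Surjectivity is an open condition,
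and the derivative is norm-continuous at the center. This proves (4).

For the same reason, the linearization on the glued curve is onto when
$\kappa_\rho$ and $\ev$ are appended. It is then also injective. Indeed, an
element of its kernel is smooth, so by Lemma~\ref{split} it is glued from an
element of the kernel of $D_X(\mathbf F,\kappa_\rho,\ev)$, which is zero.

Now fix a piece and a point on it, and count the smoothed necks as part of the
trunk. The equations become smooth in all variables, including $\bt$ in the
piece. The smooth implicit function theorem and (A3) give a smooth family
through the given point with prescribed values of $(\bt,\ev)$. It is
continuous, so it stays in the chart and coincides with $\Psi$.

Conversely, $(\bt,\ev)$ is smooth along any smooth family. For this it is
enough that $a$ be smooth. It equals $\lambda_i/t^s$ if $t\ne0$, and it is a
product of two Taylor coefficients of $f$ if $t=0$. This proves (2).
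\end{proof}

\section{The Kuranishi structure.}

\theme{Choice of obstruction data.}

Let $\rho$ be a center. Smooth forms that vanish near the nodes are dense in
$L^3$, so finitely many of them span the cokernel of $D_\rho$. Extend them
from the graph of $f_\rho$ to $\cC\times W[k]$, and take the span of their
$\Gamma_\rho$-translates. Add a copy of the regular representation of
$\Gamma_\rho$, on which $\eta=0$. This is an obstruction datum whose
perturbation, with $\omega$ the identity, is regular at $\rho$. By
Proposition~\ref{chart}(4), we can shrink $\cS_\rho$ so that it is regular at
every stable map in $\cS_\rho$. Let $U_\rho\subset\cM$ be the open set given
by \eqref{foot}.

The stable maps form the closed subset $\{e=0\}$ of a chart, so $\cM$ is
locally compact. By Corollary~\ref{haus}, it is then paracompact. Choose a
locally finite cover of $\cM$ by compact sets $A_j\subset U_{\rho_j}$. Write
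$\cS_j,\Gamma_j,E_j,\eta_j$ for the data at $\rho_j$, and put
\[
 I(\rho)=\{j:\rho\in A_j\}.
\]
This set is finite and non-empty, and $I(\rho')\subset I(\rho)$ for all
$\rho'$ near $\rho$.

\theme{Proof of Theorem~\ref{main}.}

\noindent{\it Neighborhoods.} For each $\rho$ and each $j\in I(\rho)$, choose
an isomorphism $\omega_{\rho,j}$ from $\rho$ to a point of $\cS_j$. These
define a perturbation $\fp_\rho$ with space
$E_\rho=\bigoplus_{j\in I(\rho)}E_j$, and each summand is already regular at
$\rho$. Let $V_\rho\subset V(\fp_\rho)$ be a chart around $(\rho,0)$. Give it
the trivial bundle with fiber $E_\rho$, and put
\[
 \fs_\rho(x,e)=e,\qquad\psi_\rho(x,0)=[x].
\]
Shrink $V_\rho$ so that $I(\rho')\subset I(\rho)$ for all $\rho'$ in the image
of $\psi_\rho$.

\medskip
\noindent{\it Maps induced by isomorphisms.} Let $\varphi$ be an isomorphism
from a center $\rho'$ to a point $x_0$ with $(x_0,0)\in V_\rho$. For
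$j\in I(\rho')$, Proposition~\ref{slice}(3) gives a unique
$\gamma_j\in\Gamma_j$ with
\[
 \omega_{\rho,j}(x_0)\circ\varphi=\gamma_j\circ\omega_{\rho',j}.
\]
The same identity holds for the continuations at all $x$ near $\rho'$. Since
$\eta_j$ is equivariant, the formula
\[
 \Phi_\varphi(x,e)=\big(\varphi(x)x,\ (\gamma_je_j)_{j\in I(\rho')},\ 0\big)
\]
defines a germ of a map $V_{\rho'}\to V_\rho$ over $B$. The same linear map of
$e$ defines an embedding of bundles, and both are compatible with $\fs$ and
$\psi$.

The map $\Phi_\varphi$ is an embedding in our category. To see this, enlarge
$\fp_{\rho'}$ to a perturbation $\fp^+$ by adding the terms
$j\in I(\rho)-I(\rho')$, with the isomorphisms
$\omega_{\rho,j}(x_0)\circ\varphi$. The continuations of $\varphi$ and
$\varphi^{-1}$, together with the $\gamma_j$, give mutually inverse
homeomorphisms between the germ of $V(\fp^+)$ at $(\rho',0)$ and the germ of
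$V_\rho$ at $(x_0,0)$. They preserve the types of domain and target, and they
preserve smooth families. So they are diffeomorphisms on pieces, by
Proposition~\ref{chart}(2). By Proposition~\ref{chart}(2) and (3),
$V_{\rho'}$ is the coordinate subspace $\{e''=0\}$ of $V(\fp^+)$.

Let $\varphi'$ be an isomorphism from a center $\rho''$ to a point $x'$ with
$(x',0)\in V_{\rho'}$. Suppose that $x'$ lies in an open set where the
continued identities above hold. Uniqueness of continuations gives
\begin{equation}\label{functor}
 \Phi_\varphi\circ\Phi_{\varphi'}=\Phi_{\varphi(x')\circ\varphi'}
\end{equation}
as germs, and likewise for the bundle maps.

\medskip
\noindent{\it Group actions.} Take $\rho'=\rho$ and $\varphi\in\Gamma_\rho$.
By \eqref{functor} we get an action of $\Gamma_\rho$ on $E_\rho$ and on the
germ of $V_\rho$. Replace $V_\rho$ by a small invariant open neighborhood. For
$j\in I(\rho)$ the homomorphism $\Gamma_\rho\to\Gamma_j$ is injective, and
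$V_\rho$ contains $(\rho,e)$ for all small $e$ in the regular representation
inside $E_j$. So the action is effective. By \eqref{foot}, $\psi_\rho$
identifies $\fs_\rho^{-1}(0)/\Gamma_\rho$ with a neighborhood of $\rho$.

\medskip
\noindent{\it Transition data.} For each $\rho'$ in the image of $\psi_\rho$,
choose an isomorphism $\varphi=\varphi_{\rho'\rho}$ as above. Use
$\Phi_\varphi$ on a small invariant neighborhood $V_{\rho'\rho}$. The formula
$\gamma\mapsto\varphi\gamma\varphi^{-1}$ defines an injective homomorphism
$\Gamma_{\rho'}\to\Gamma_\rho$ by Proposition~\ref{slice}(3). Equivariance
follows from \eqref{functor}.

Given a triple $\rho'',\rho',\rho$, let $x'$ be the image of
$\varphi_{\rho''\rho'}$. Both $\varphi_{\rho'\rho}(x')\circ\varphi_{\rho''\rho'}$
and $\varphi_{\rho''\rho}$ are isomorphisms from $\rho''$ to stable maps in
$\cS_\rho$. By Proposition~\ref{slice}(3), they differ by an element
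$\gamma\in\Gamma_\rho$. By \eqref{functor}, the embeddings of spaces and of
bundles differ by $\gamma$, and the homomorphisms differ by conjugation by
$\gamma$. This is the cocycle condition.

\medskip
\noindent{\it Dimensions and strata.} Hausdorffness is Corollary~\ref{haus},
and the shape of $V_\rho$ is Proposition~\ref{chart}(1). The fibers of
$V_\rho\to B$ have dimension $2k+n_1+n_2=\vdim+\operatorname{rank}E_\rho$. The
chart is over $B[k]$, and the target is $Y_{[k']}$ exactly where $k'+1$ of the
$\lambda_i$ vanish. In $\Xi_{\mathbf s}$ this locus is a finite unramified
cover of a disjoint union of tori $(\C^\times)^{k-k'}$. So it is a manifold of
codimension $2k'$ in the central fiber. It is invariant because isomorphic
maps have isomorphic targets. \hfill$\Box$

\bigskip
{\small
\begin{thebibliography}{H-W-Z}
\bibitem[D-F]{DF} A.~Daemi and K.~Fukaya, {\it Monotone Lagrangian Floer
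theory in smooth divisor complements: II}, arXiv:1809.03409.
\bibitem[D-M]{DM} P.~Deligne and D.~Mumford, {\it The irreducibility of the
space of curves of given genus}, Publ.\ Math.\ IH\'ES {\bf 36} (1969).
\bibitem[FT]{FT} M.~Farajzadeh-Tehrani, {\it Deformation theory of log
pseudo-holomorphic curves and logarithmic Ruan--Tian perturbations},
arXiv:1910.05201.
\bibitem[FT-Z]{FTZ} M.~Farajzadeh-Tehrani and A.~Zinger, {\it On symplectic
sum formulas in Gromov--Witten theory}, arXiv:1404.1898.
\bibitem[F-O]{FO} K.~Fukaya and K.~Ono, {\it Arnold conjecture and
Gromov--Witten invariant}, Topology {\bf 38} (1999).
\bibitem[H-H]{HH} A.~Hirschi and K.~Hugtenburg, {\it Open-closed
Deligne--Mumford field theories: geometric foundations}, arXiv:2501.04687.
\bibitem[H-W-Z]{HWZ} H.~Hofer, K.~Wysocki, and E.~Zehnder, {\it Applications
of polyfold theory I: the polyfolds of Gromov--Witten theory},
arXiv:1107.2097.
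\bibitem[H-T]{HT} M.~Hutchings and C.H.~Taubes, {\it Gluing pseudoholomorphic
curves along branched covered cylinders II}, arXiv:0705.2074.
\bibitem[I-P]{IP} E.-N.~Ionel and T.H.~Parker, {\it The symplectic sum formula
for Gromov--Witten invariants}, Ann.\ of Math.\ {\bf 159} (2004).
\bibitem[I-S]{IS} S.~Ivashkovich and V.~Shevchishin, {\it Gromov compactness
theorem for $J$-complex curves with boundary}, Int.\ Math.\ Res.\ Not.\ (2000).
\bibitem[Kn]{Kn} F.~Knudsen, {\it The projectivity of the moduli space of
stable curves II}, Math.\ Scand.\ {\bf 52} (1983).
\bibitem[Li]{Li} J.~Li, {\it Stable morphisms to singular schemes and relative
stable morphisms}, J.\ Differential Geom.\ {\bf 57} (2001).
\bibitem[L-R]{LR} A.-M.~Li and Y.~Ruan, {\it Symplectic surgery and
Gromov--Witten invariants of Calabi--Yau 3-folds}, Invent.\ Math.\ {\bf 145}
(2001).
\bibitem[Liu]{Liu} C.-C.M.~Liu, {\it Moduli of $J$-holomorphic curves with
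Lagrangian boundary conditions and open Gromov--Witten invariants for an
$S^1$-equivariant pair}, arXiv:math/0210257.
\bibitem[L-Y]{LY} C.-H.~Liu and S.-T.~Yau, {\it Degeneration and gluing of
Kuranishi structures in Gromov--Witten theory and the degeneration/gluing
axioms for open Gromov--Witten invariants under a symplectic cut},
arXiv:math/0609483.
\bibitem[MD-S]{MS} D.~McDuff and D.~Salamon, {\it $J$-holomorphic curves and
symplectic topology}, 2nd ed., Amer.\ Math.\ Soc., 2012.
\bibitem[MD-W]{MW} D.~McDuff and K.~Wehrheim, {\it Smooth Kuranishi atlases
with isotropy}, Geom.\ Topol.\ {\bf 21} (2017).
\bibitem[Pa]{Pa} J.~Pardon, {\it An algebraic approach to virtual fundamental
cycles on moduli spaces of pseudo-holomorphic curves}, Geom.\ Topol.\ {\bf 20}
(2016).
\bibitem[Pk]{Pk} B.~Parker, {\it Holomorphic curves in exploded manifolds:
Kuranishi structure}, arXiv:1301.4748.
\bibitem[R-S]{RS} J.~Robbin and D.~Salamon, {\it A construction of the
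Deligne--Mumford orbifold}, J.\ Eur.\ Math.\ Soc.\ {\bf 8} (2006).
\bibitem[Sh]{Sh} V.~Shevchishin, {\it Pseudoholomorphic curves and the
symplectic isotopy problem}, arXiv:math/0010262.
\bibitem[Sie]{Sie} B.~Siebert, {\it Gromov--Witten invariants of general
symplectic manifolds}, arXiv:dg-ga/9608005.
\end{thebibliography}}

\end{document}
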